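\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}} \newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}} \newcommand{\C}{\mathbb{C}}
\newcommand{\ls}{\lesssim}
\newcommand{\M}{\mathfrak{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\lcm}{lcm}

\theoremstyle{plain} \newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition} \newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Fourth order Schr\"odinger equations on tori]{Strichartz
estimates for fourth order Schr\"odinger equations on tori and the
energy critical problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q55, 42B37}

\begin{abstract}
We study the energy critical fourth order nonlinear Schr\"odinger
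equation on the square torus $\T^d$. For $d=5,6,7$ we prove that it is
locally well-posed in the energy space $H^2$, and globally well-posed
for small data. The proof rests on scale invariant $L^p$ Strichartz
estimates, which for $d\geq 6$ turn out to hold precisely when $p>4$.
For $d\geq 8$ we show that the first Picard iterate is unbounded in
$H^2$, so that no further dimension can be reached by iteration.
\end{abstract}
\keywords{Biharmonic Schr\"odinger equation, critical well-posedness,
Strichartz estimate}
\maketitle

\section{Introduction and main results}\label{sect:intro}

The fourth order, or biharmonic, nonlinear Schr\"odinger equation is
\begin{equation}\label{eq:nls}
  (i\partial_t-\Delta^2)u=\pm|u|^{\alpha}u,\qquad u(0,x)=u_0(x),
\end{equation}
with the plus sign in the defocusing case. It is a basic model for wave
propagation with higher order dispersion, see \cite{KS00}. The mass
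$\|u\|_{L^2}^2$ and the energy
\[
E(u)=\int \frac12|\Delta u|^2\pm\frac1{\alpha+2}|u|^{\alpha+2}\,dx
\]
are formally conserved. The scaling
$u\to\lambda^{4/\alpha}u(\lambda^4t,\lambda x)$ preserves the energy when
$\alpha$ equals
\[
\alpha_*=\frac{8}{d-4},\qquad d\geq5 .
\]
This is the energy critical problem, and its natural space of data is
$H^2$.

On $\R^d$ the dispersive bounds of \cite{BKS00} lead to the scale
invariant Strichartz estimates
\begin{equation}\label{st}
  \|P_{\leq\lambda}e^{-it\Delta^2}\phi\|_{L^p_{t,x}}\ls
  \lambda^{\frac d2-\frac{d+4}p}\|\phi\|_{L^2}
\end{equation}
for $p\geq 2(d+4)/d$. For the local theory of the energy critical problem
in $\R^d$ we refer to Pausader \cite{P07}, and for large data results to
\cite{P07,P09,MXZ11}. Subcritical problems on $\R^m\times\T^n$ with
$m\geq5$ are treated in \cite{YYZ24}.

Much less is known on compact manifolds, where a wave of frequency
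$\lambda$ may return to its starting point after a time $\lambda^{-3}$.
The estimates of Dinh \cite{D17}, which hold on any closed manifold and
follow the method of \cite{BGT04}, lose $3/p$ derivatives compared to
\eqref{st}. On tori, Schippa \cite{S20} used the decoupling theorem of
Bourgain and Demeter \cite{BD15} to reduce the loss to $2/p+\varepsilon$.
A critical problem does not tolerate any loss. To our knowledge, energy
critical well-posedness for \eqref{eq:nls} has not been established on
any compact manifold, even for small data.

For the second order equation the first results of this kind are due to
Herr, Tataru and Tzvetkov \cite{HTT11,HTT14}. Their key observation is
that a high frequency wave which is multiplied by a low frequency wave
can be cut into almost orthogonal pieces according to its \emph{time}
frequency, and not only according to its spatial frequency. It then
suffices to have a Strichartz estimate for each piece. Further
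developments include \cite{H13,KV16} and, for non-algebraic powers,
\cite{L19,KK24}. In this article we bring this idea to bear on
\eqref{eq:nls} on the torus $\T^d=(\R/2\pi\Z)^d$. Our main result is the
following; the space $Y^2$ is defined in Section~\ref{sect:appl}.

\begin{theorem}\label{thm1}
Let $d\in\{5,6,7\}$ and $2\leq\alpha\leq\alpha_*$.
\begin{enumerate}
\item For every $\phi\in H^2(\T^d)$ there are $T\in(0,1]$ and
$\varepsilon>0$ such that \eqref{eq:nls} has a unique solution
\[
u\in C([0,T);H^2(\T^d))\cap Y^2([0,T))
\]
whenever $\|u_0-\phi\|_{H^2}\leq\varepsilon$. This solution conserves
mass and energy, and the map $u_0\mapsto u$ is Lipschitz continuous.
\item If $\|u_0\|_{H^2}$ is sufficiently small, then the solution is
global and stays bounded in $H^2(\T^d)$.
\item If $\alpha<\alpha_*$, then $T$ depends only on $\|\phi\|_{H^2}$,
and in the defocusing case all solutions are global.
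\end{enumerate}
\end{theorem}

The critical powers covered by the theorem are $|u|^8u$ on $\T^5$,
$|u|^4u$ on $\T^6$ and $|u|^{8/3}u$ on $\T^7$. By a solution we always
mean a solution of the integral equation. Negative times are reached by
complex conjugation.

The equation \eqref{eq:nls} has no Galilean symmetry, so we cannot move
the frequency pieces to the origin. We need an extension of \eqref{st}
which is uniform in their position. For $\lambda\geq1$ let
$\mathcal S(\lambda)$ be the family of all sets
\begin{equation}\label{eq:S}
S=\{\xi\in\Z^d:\ \xi-\xi_0\in[-\lambda,\lambda]^d,\ \
b\leq|\xi|^2\leq b+\lambda^2\},
\end{equation}
where $\xi_0\in\Z^d$ and $b\in\R$. These pieces of spherical shells take
the place of the strips in \cite{HTT14}. We set
\[
p_d=\max\Big\{4,\frac{2(d-2)}{d-4}\Big\},
\]
so that $p_5=6$, and $p_d=4$ for $d\geq6$.

\begin{theorem}\label{thm2}
Let $d\geq5$ and $p_d<p<\infty$. Then
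\begin{equation}\label{strichartz}
\|P_Se^{-it\Delta^2}\phi\|_{L^p([0,2\pi]\times\T^d)}\ls
\lambda^{\frac d2-\frac{d+4}p}\|P_S\phi\|_{L^2(\T^d)}
\end{equation}
uniformly in $\lambda\geq1$ and $S\in\mathcal S(\lambda)$. In particular,
\eqref{st} holds on $[0,2\pi]\times\T^d$.
\end{theorem}

The time frequencies of $e^{-it\Delta^2}\phi$ are, up to sign, perfect
squares. This allows us to estimate first in time and then in space, as
is done for the second order equation on spheres in \cite{BGT05,H13}.
The spatial estimate is a bound for toral eigenfunctions whose
frequencies lie in a cap. For whole spheres such bounds were obtained,
with a loss of $\varepsilon$ derivatives, in \cite{B93b,BD13,BD15}. We
use Bourgain's level set method \cite{B93a,B93b} to prove a version which
has no loss and is independent of the radius of the sphere.

To pass from Theorem~\ref{thm2} to Theorem~\ref{thm1} we prove a weighted
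$L^2$ estimate, with $|u|^\alpha$ as the weight, see
Proposition~\ref{prop:key}. The almost orthogonality argument of
\cite{HTT11,HTT14} enters there. Since the weight is positive we may
replace it by a majorant with compact space-time frequency support, and
it does not matter whether $\alpha$ is an integer.

The contraction argument requires $\alpha_*+2>p_d$, which is the case
exactly for $d\leq7$. This restriction is not an artefact of our proof.

\begin{theorem}\label{thm3}
Let $0<T\leq1$.
\begin{enumerate}
\item If $d\geq5$ and $2\leq p\leq4$, then \eqref{st} fails on
$[0,T]\times\T^d$.
\item If $d\geq8$ and $\alpha=\alpha_*$, then there is no constant $C$
such that
\begin{equation}\label{eq:picard}
\Big\|\int_0^Te^{-i(T-t)\Delta^2}(|v|^\alpha v)(t)\,dt\Big\|_{H^2}
\leq C\|\phi\|_{H^2}^{\alpha+1},\qquad v=e^{-it\Delta^2}\phi,
\end{equation}
holds for all trigonometric polynomials $\phi$.
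\end{enumerate}
\end{theorem}

Thus the range of $p$ in Theorem~\ref{thm2} is optimal for $d\geq6$. For
$d\geq8$ there is no space $X\subset C([0,T];H^2)$ in which the linear
solution is bounded by $\|\phi\|_{H^2}$ and the Duhamel term by
$\|u\|_X^{\alpha+1}$. For the cubic equation on $\T^8$ the failure in our
example is logarithmic, and resembles that of the $L^4$ estimate for the
second order equation on the four dimensional sphere \cite{BGT04}.

Several questions remain open. For $d\geq8$ we only exclude the iteration
method, and we make no claim about existence of a continuous flow. We do
not address global existence for large data when $\alpha=\alpha_*$, nor
the range $4<p\leq6$ of \eqref{st} for $d=5$. Irrational tori are not
covered, since we use that $|\xi|^2$ is an integer.

We end this section with some notation. The torus carries the normalized
Lebesgue measure, and $f=\sum_{\xi\in\Z^d}\hat f(\xi)e^{ix\cdot\xi}$. We
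write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and
$e(\theta)=e^{2\pi i\theta}$. For $S\subset\Z^d$ we denote by $P_S$ the
Fourier multiplier whose symbol is the characteristic function $\chi_S$.
The letters $\lambda,\mu\geq1$ stand for dyadic numbers. The projector
$P_{\leq\lambda}$ corresponds to the ball $\{|\xi|\leq\lambda\}$, which
belongs to $\mathcal S(\lambda)$. We put $P_1=P_{\leq1}$ and
$P_\lambda=P_{\leq\lambda}-P_{\leq\lambda/2}$ for $\lambda\geq2$.
Implicit constants may depend on $d$ and on the exponents involved.

\section{Critical function spaces and proof of
Theorem~\ref{thm1}}\label{sect:appl}
\noindent
In this section we take Theorem~\ref{thm2} for granted. Our spaces are
the $Y^s$ spaces of \cite{HTT11,HTT14}, adapted to the flow
$e^{-it\Delta^2}$.

\begin{definition}
Let $H$ be a Hilbert space. The space $V^2(H)$ consists of all
right-continuous $v:\R\to H$ with $\lim_{t\to-\infty}v(t)=0$ and
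\[
\|v\|_{V^2}^2:=\sup_{t_0<\dots<t_K}\sum_{k=1}^K
\|v(t_k)-v(t_{k-1})\|_H^2<\infty .
\]
For $s\in\R$, the space $Y^s$ consists of all $u:\R\to H^s(\T^d)$ with
\[
\|u\|_{Y^s}^2:=\sum_{\xi\in\Z^d}\langle\xi\rangle^{2s}
\|e^{it|\xi|^4}\hat u(t,\xi)\|_{V^2(\C)}^2<\infty .
\]
For $I=[a,b)$, the space $Y^s(I)$ consists of the functions on $I$ whose
extension by zero lies in $Y^s$, with the norm of this extension.
\end{definition}

From now on $I$ denotes such an interval, with $|I|\leq1$. The following
properties are immediate from the definition. We have
\[
\|u\|_{L^\infty H^s}\leq\|u\|_{Y^s},\qquad
\|e^{it\Delta^2}u\|_{V^2(L^2)}\leq\|u\|_{Y^0},
\]
and $\|e^{-it\Delta^2}\phi\|_{Y^s(I)}\ls\|\phi\|_{H^s}$. Restriction to
subintervals is uniformly bounded. For every partition $\{S_k\}$ of
$\Z^d$,
\begin{equation}\label{eq:part}
\sum_k\|P_{S_k}u\|_{Y^s}^2=\|u\|_{Y^s}^2,
\end{equation}
and in particular $P_{\leq\lambda}u\to u$ in $Y^s$. Finally, splitting
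$\R$ into intervals of length $|\tau|$ shows that
\begin{equation}\label{eq:shift}
\|v-v(\cdot-\tau)\|_{L^2(\R;H)}\leq|\tau|^{\frac12}\|v\|_{V^2}.
\end{equation}

Estimates for linear solutions carry over to $Y^0$ in the usual way.

\begin{lemma}\label{lem:transfer}
Let $2<p<\infty$, let $S\subset\Z^d$ be finite, and let $\nu$ be a
measure on $\R\times\T^d$. If
$\|P_Se^{-it\Delta^2}\phi\|_{L^p(\nu)}\leq C_0\|\phi\|_{L^2}$ for all
$\phi$, then
\[
\|P_Su\|_{L^p(\nu)}\ls C_0\|P_Su\|_{Y^0}.
\]
\end{lemma}
\begin{proof}
We use the embedding $V^2\subset U^p$ of \cite[Corollary 2.6]{HHK09}. It
states that every $v\in V^2(H)$ can be written as $\sum_jc_ja_j$ with
$\sum_j|c_j|\ls\|v\|_{V^2}$, where each $a_j$ is a step function
\[
\sum_k\chi_{[t_{k-1},t_k)}\phi_k,\qquad\sum_k\|\phi_k\|_H^p\leq1 .
\]
Apply this to $v=e^{it\Delta^2}P_Su$ and $H=P_SL^2$. The hypothesis, used
on each step, gives $\|e^{-it\Delta^2}a_j\|_{L^p(\nu)}\leq C_0$.
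\end{proof}

Dyadic pieces will be summed with a standard substitute for real
interpolation.

\begin{lemma}\label{lem:sum}
Let $\nu$ be a measure, $1<\beta<\infty$ and $\sigma>0$. Suppose that
\[
\|f_\lambda\|_{L^r(\nu)}\leq
\lambda^{\sigma(\frac1\beta-\frac1r)}a_\lambda
\]
for all $\lambda$ and all $r$ in a neighborhood of $\beta$. Then
$\|\sum_\lambda|f_\lambda|\|_{L^\beta(\nu)}\ls\|a\|_{\ell^\beta}$.
\end{lemma}
\begin{proof}
Fix an integer $m\geq\beta$. Since $\beta/m\leq1$,
\[
\Big(\sum_\lambda|f_\lambda|\Big)^\beta\leq
\Big(\sum_\lambda|f_\lambda|^{\beta/m}\Big)^m\ls
\sum_{\lambda_1\leq\dots\leq\lambda_m}\prod_{i=1}^m|f_{\lambda_i}|^{\beta/m}.
\]
Integrate and use H\"older's inequality, placing $f_{\lambda_i}$ in
$L^{r_i}$, where $1/r_1=1/\beta-\varepsilon$,
$1/r_m=1/\beta+\varepsilon$ and $r_i=\beta$ otherwise. With
$\delta=\sigma\varepsilon\beta/m$, each term is at most
\[
(\lambda_1/\lambda_m)^\delta\prod_ia_{\lambda_i}^{\beta/m}\leq
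(\lambda_1/\lambda_m)^\delta\sum_ia_{\lambda_i}^\beta .
\]
When one of the $\lambda_i$ is fixed, the sum of
$(\lambda_1/\lambda_m)^\delta$ over the others is bounded.
\end{proof}

\begin{coro}\label{coro:lp}
Let $d\geq5$, $p_d<p<\infty$, and let $S$ be contained in an element of
$\mathcal S(\lambda)$. Then
\begin{equation}\label{eq:lpY}
\|P_Su\|_{L^p(I\times\T^d)}\ls\lambda^{\frac d2-\frac{d+4}p}\|P_Su\|_{Y^0}.
\end{equation}
If $d\leq7$ and $q=\frac{2(d+4)}{d-4}=2\alpha_*+2$, then also
\begin{equation}\label{eq:lq}
\|u\|_{L^q(I\times\T^d)}\ls\|u\|_{Y^2}.
\end{equation}
\end{coro}
\begin{proof}
Linear solutions are $2\pi$-periodic in time, so \eqref{eq:lpY} follows
from Theorem~\ref{thm2} and Lemma~\ref{lem:transfer}. Since $q>p_d$, we
obtain \eqref{eq:lq} from Lemma~\ref{lem:sum} with $\beta=q$,
$\sigma=d+4$ and $a_\lambda=C\|P_\lambda u\|_{Y^2}$.
\end{proof}

We come to the main estimate of this section. Note that no frequency
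localization is imposed on either function.

\begin{prop}\label{prop:key}
Let $d\geq5$, $\beta>p_d-2$ and $s=\frac d2-\frac4\beta$. Then
\begin{equation}\label{eq:key}
\int_{I\times\T^d}|u|^\beta|g|^2\,dxdt\ls
\|u\|_{Y^s(I)}^\beta\|g\|_{Y^0(I)}^2 .
\end{equation}
\end{prop}
\begin{proof}
We may assume that $I\subset[0,1]$ and $\|g\|_{Y^0(I)}=1$. The main task
is to prove
\begin{equation}\label{eq:free}
\int_{I\times\T^d}|v|^\beta|g|^2\,dxdt\ls\lambda^{\frac{\beta d}2-4},
\qquad v=e^{-it\Delta^2}P_{\leq\lambda}\phi,\quad\|\phi\|_{L^2}=1 .
\end{equation}
Here, by approximation, we may assume that $g$ has finitely many spatial
Fourier modes. Set $p=\beta+2>p_d$.

{\it Step 1. A majorant for $|v|^\beta$.} Fix a Schwartz function
$\psi\geq0$ on $\R$ with $\psi\geq1$ on $[0,1]$ and Fourier support in
$[-1,1]$. Fix a Schwartz function $\kappa$ on $\R^{1+d}$ whose Fourier
transform equals one on $[-1,1]^{1+d}$. Let
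\[
\omega(y)=\sum_{k\in\Z^{1+d}}\Big(\sup_{k+[0,1]^{1+d}}|\kappa|\Big)
\prod_{j=0}^d\psi(y_j-k_j).
\]
Then $\omega\geq|\kappa|$ is integrable and has Fourier support in
$[-1,1]^{1+d}$. Write
$\kappa_\lambda(t,x)=\lambda^{d+4}\kappa(\lambda^4t,\lambda x)$, and
define $\omega_\lambda$ in the same way. Regarding $v$ as a periodic
function on $\R^{1+d}$, we have $v=v*\kappa_\lambda$. By H\"older's
inequality,
\[
|v|^\beta\ls W_0:=|v|^\beta*\omega_\lambda .
\]
Bernstein's inequality and Theorem~\ref{thm2} give
\begin{equation}\label{eq:W0}
\|W_0\|_{L^\infty}\ls\lambda^{\frac{\beta d}2},\qquad
\|W_0\|_{L^{p/\beta}([n,n+1]\times\T^d)}\ls
\lambda^{\beta(\frac d2-\frac{d+4}p)},\quad n\in\Z .
\end{equation}
The function $W=\psi(t)W_0$ is nonnegative, and its space-time Fourier
support lies in $[-2\lambda^4,2\lambda^4]\times[-\lambda,\lambda]^d$. It
suffices to bound $\int_{\R\times\T^d}W|g|^2$.

{\it Step 2. High modulations.} Let
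$\rho(t)=\lambda^4\psi(\lambda^4t)/\int\psi$, and set
\[
g^\flat=e^{-it\Delta^2}\big(\rho*_t(e^{it\Delta^2}g)\big).
\]
Then $\|P_Sg^\flat\|_{Y^0}\leq\|P_Sg\|_{Y^0}$ for every $S$. By
\eqref{eq:shift} we have
$\|g-g^\flat\|_{L^2(\R\times\T^d)}\ls\lambda^{-2}$, so \eqref{eq:W0}
yields
\[
\int W|g-g^\flat|^2\,dxdt\ls\lambda^{\frac{\beta d}2-4}.
\]

{\it Step 3. Almost orthogonality.} We partition $\Z^d$ into the sets
\[
S_{z,k}=\{\xi\in\Z^d:\ \xi\in\lambda z+[0,\lambda)^d,\ \
k\lambda^4\leq|\xi|^4<(k+1)\lambda^4\},
\]
where $z\in\Z^d$ and $k=0,1,2,\dots$. Since $\sqrt{k+1}-\sqrt k\leq1$,
each of them is contained in an element of $\mathcal S(\lambda)$. The
function $g_{z,k}=P_{S_{z,k}}g^\flat$ has time frequencies in
$[-(k+2)\lambda^4,-(k-1)\lambda^4]$. In view of the Fourier support of
$W$, the integral of $Wg_{z,k}\overline{g_{z',k'}}$ therefore vanishes
unless $|z-z'|+|k-k'|\ls1$. As $W\geq0$, this implies
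\[
\int W|g^\flat|^2\,dxdt\ls\sum_{z,k}\int W|g_{z,k}|^2\,dxdt .
\]
On each time interval $[n,n+1)$ we use H\"older's inequality,
\eqref{eq:W0} and \eqref{eq:lpY}. Summing in $n$ with the help of the
decay of $\psi$, we find
\[
\int W|g_{z,k}|^2\,dxdt\ls
\lambda^{(\beta+2)(\frac d2-\frac{d+4}p)}\|P_{S_{z,k}}g\|_{Y^0}^2
=\lambda^{\frac{\beta d}2-4}\|P_{S_{z,k}}g\|_{Y^0}^2 .
\]
Now \eqref{eq:free} follows from \eqref{eq:part}.

{\it Step 4. Summation.} Consider the measure $d\nu=\chi_I|g|^2\,dxdt$.
The bound \eqref{eq:free} holds with $\beta$ replaced by any
$r>p_d-2\geq2$. Hence Lemma~\ref{lem:transfer} gives
\[
\|P_\lambda u\|_{L^r(\nu)}\ls\lambda^{\frac d2-\frac4r}\|P_\lambda u\|_{Y^0}
\approx\lambda^{4(\frac1\beta-\frac1r)}\|P_\lambda u\|_{Y^s}
\]
for all $r$ near $\beta$. We conclude by Lemma~\ref{lem:sum}, the
inclusion $\ell^2\subset\ell^\beta$, and \eqref{eq:part}.
\end{proof}

For the rest of this section let $d\in\{5,6,7\}$ and
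$2\leq\alpha\leq\alpha_*$. Define the norm
\[
\|u\|_{Z(I)}=\sup_{\|g\|_{Y^0(I)}\leq1}
\Big(\int_{I\times\T^d}|u|^\alpha|g|^2\,dxdt\Big)^{\frac1\alpha}.
\]
The measures $\chi_I|g|^2dxdt$ appearing here have mass at most $|I|$.
Since $\alpha_*>p_d-2$, Proposition~\ref{prop:key} with $\beta=\alpha_*$
and H\"older's inequality give
\begin{equation}\label{eq:Z}
\|u\|_{Z(I)}\ls|I|^{\frac1\alpha-\frac1{\alpha_*}}\|u\|_{Y^2(I)},\qquad
\|u\|_{Z(I)}\leq|I|^{\frac1\alpha}\|u\|_{L^\infty}.
\end{equation}
Applying the first bound to $u-P_{\leq\lambda}u$ and the second to
$P_{\leq\lambda}u$, we see that for each $u\in Y^2(I)$,
\begin{equation}\label{eq:small}
\|u\|_{Z(J)}\to0\qquad\text{as }|J|\to0,\ J\subset I .
\end{equation}

For $I=[a,b)$ and $f\in L^1(I\times\T^d)$ we set
\begin{gather*}
\mathcal I(f)(t)=\int_a^te^{-i(t-t')\Delta^2}f(t')\,dt',\\
\|f\|_{N(I)}=\sup_g\Big|\int_{I\times\T^d}f\,(1-\Delta)\bar g\,dxdt\Big|,
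\end{gather*}
where $g$ runs over the functions with finitely many spatial Fourier
modes and $\|g\|_{Y^0(I)}\leq1$. The next lemma is the elementary half of
the duality estimate in \cite{HTT11}.

\begin{lemma}\label{lem:duhamel}
If $\|f\|_{N(I)}<\infty$, then $\mathcal I(f)\in C(I;H^2)$ and
\[
\|\mathcal I(f)\|_{Y^2(I)}\ls\|f\|_{N(I)}.
\]
\end{lemma}
\begin{proof}
Let
$v_\xi(t)=\langle\xi\rangle^2\int_a^te^{it'|\xi|^4}\hat f(t',\xi)\,dt'$.
For each $\xi$ in a finite set choose a partition $(t^\xi_k)_k$ of
$[a,b]$, and put $c_{\xi,k}=v_\xi(t^\xi_k)-v_\xi(t^\xi_{k-1})$. Define
$g$ by
\[
\hat g(t,\xi)=e^{-it|\xi|^4}\sum_kc_{\xi,k}\,
\chi_{[t^\xi_{k-1},t^\xi_k)}(t).
\]
With $\Sigma=\sum_{\xi,k}|c_{\xi,k}|^2$ we have
$\int f(1-\Delta)\bar g=\Sigma$ and $\|g\|_{Y^0}^2\leq4\Sigma$. Thus
$\Sigma\leq4\|f\|_{N(I)}^2$. Since $v_\xi(a)=0$, taking the supremum over
all choices proves the bound. The functions
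$P_{\leq\lambda}\mathcal I(f)$ are continuous and converge in $Y^2(I)$,
which gives the continuity.
\end{proof}

To handle the terms in which the two derivatives fall on different
factors we use a weighted Gagliardo--Nirenberg inequality of a known
type, cf.\ \cite{KP12}.

\begin{lemma}\label{lem:gn}
Let $\alpha\geq2$, let $U:\T^d\to\C^3$ be smooth, and let a prime denote
the derivative in one of the coordinates. Then
\[
\int_{\T^d}|U|^{\alpha-2}|U'|^4\,dx\leq9\int_{\T^d}|U|^\alpha|U''|^2\,dx .
\]
\end{lemma}
\begin{proof}
The function $|U|^{\alpha-2}U$ is $C^1$, and since $\alpha\geq2$ we have
$\re\langle(|U|^{\alpha-2}U)',U'\rangle\geq|U|^{\alpha-2}|U'|^2$.
Multiplying by $|U'|^2$ and integrating by parts, we obtain
\[
\int|U|^{\alpha-2}|U'|^4\leq
-\int\re\langle|U|^{\alpha-2}U,(|U'|^2U')'\rangle\leq
3\int|U|^{\alpha-1}|U'|^2|U''| .
\]
The claim follows from the Cauchy--Schwarz inequality.
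\end{proof}

We can now prove the nonlinear estimates. Write $F(z)=\pm|z|^\alpha z$.

\begin{prop}\label{prop:nonlin}
Let $0<\rho\leq A$. Suppose that $u,v$ have norm at most $A$ in $Y^2(I)$
and at most $\rho$ in $Z(I)$. Then
\begin{align}
\|F(u)\|_{N(I)}&\ls\rho^\alpha A,\label{eq:nl1}\\
\|F(u)-F(v)\|_{N(I)}&\ls\rho^{\alpha-1}A\,\|u-v\|_{Y^2(I)}.\label{eq:nl2}
\end{align}
\end{prop}
\begin{proof}
We have $P_{\leq\lambda}u\to u$ in $Y^2(I)$, hence also in $Z(I)$, and by
the Sobolev embedding $F(P_{\leq\lambda}u)\to F(u)$ in
$L^1(I\times\T^d)$. We may therefore assume that $u,v$ have finitely many
spatial Fourier modes.

The map $F$ is $C^3$ on $\R^2$, with $|D^kF(z)|\ls|z|^{\alpha+1-k}$ for
$k\leq3$. Let $w=u-v$ and $m=|u|+|v|$. With primes as in
Lemma~\ref{lem:gn}, the chain rule gives
\begin{align*}
|(F(u)-F(v))''|\ls{}&m^\alpha|w''|+m^{\alpha-1}|w||v''|\\
&+m^{\alpha-1}|w'|(|u'|+|v'|)+m^{\alpha-2}|w||v'|^2 .
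\end{align*}
For a parameter $\gamma>0$ let $U=(u,v,\gamma w)$. Then
\[
\gamma|(1-\Delta)(F(u)-F(v))|\ls|U|^{\alpha+1}+
\sum_{j=1}^d\big(|U|^\alpha|\partial_j^2U|+|U|^{\alpha-1}|\partial_jU|^2\big).
\]
Multiply by $|g|$, where $\|g\|_{Y^0(I)}\leq1$, and integrate. By the
Cauchy--Schwarz inequality and Lemma~\ref{lem:gn} the result is bounded
by a constant times
\[
\Big(\int|U|^\alpha|g|^2\Big)^{\frac12}
\Big(\int|U|^\alpha\Big(|U|^2+\sum_j|\partial_j^2U|^2\Big)\Big)^{\frac12}
\ls\|U\|_{Z(I)}^\alpha\|U\|_{Y^2(I)},
\]
where the last step uses only the definition of $Z(I)$. Choosing $v=0$
and $\gamma=1$ gives \eqref{eq:nl1}. For \eqref{eq:nl2} choose
$\gamma=\rho/\|w\|_{Y^2(I)}$. Then $\|U\|_{Y^2(I)}\ls A$, and
$\|U\|_{Z(I)}\ls\rho$ by \eqref{eq:Z}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $I=[0,T)$, $\|u_0-\phi\|_{H^2}\leq\varepsilon\leq1$ and
$u_L=e^{-it\Delta^2}u_0$. Take $A=C(1+\|\phi\|_{H^2})$ with $C$ large, and
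then $\rho\in(0,1]$ so that $\rho^{\alpha-1}A$ is sufficiently small.
Assume for the moment that
\begin{equation}\label{eq:cond}
\|u_L\|_{Z(I)}\leq\rho/2 .
\end{equation}
For a small constant $c$, all elements of the complete metric space
\[
\{u\in C(I;H^2)\cap Y^2(I):\ \|u-u_L\|_{Y^2(I)}\leq c\rho\}
\]
satisfy the hypotheses of Proposition~\ref{prop:nonlin}, by \eqref{eq:Z}.
Together with Lemma~\ref{lem:duhamel} this shows that
$u\mapsto u_L-i\mathcal I(F(u))$ is a contraction of this space. The
fixed point solves \eqref{eq:nls}, and by \eqref{eq:nl2} it is a
Lipschitz function of $u_0$.

Condition \eqref{eq:cond} holds in each of the following cases:
\begin{itemize}
\item $T$ and $\varepsilon$ are small depending on $\phi$, by
\eqref{eq:small} and \eqref{eq:Z};
\item $T=1$ and $\|u_0\|_{H^2}$ is small, by \eqref{eq:Z} (take $\phi=0$);
\item $\alpha<\alpha_*$ and $T$ is small depending on $\|\phi\|_{H^2}$,
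again by \eqref{eq:Z}.
\end{itemize}
If two solutions in $C(I;H^2)\cap Y^2(I)$ agree at some time, then
\eqref{eq:small} and \eqref{eq:nl2} show that they agree on a short
interval starting at that time. This proves uniqueness.

Mass is conserved because $u\in C(I;H^2)\cap C^1(I;H^{-2})$. For the
energy let $P=P_{\leq\lambda}$. From $i\partial_tPu=\Delta^2Pu+PF(u)$ we
obtain
\[
\frac d{dt}E(Pu)=\re\big\langle F(Pu)-F(u),-i\Delta^2Pu-iPF(u)\big\rangle .
\]
Hence, for $t\in I$, the difference $|E(Pu(t))-E(Pu_0)|$ is bounded by a
constant times
\[
\|F(Pu)-F(u)\|_{N(I)}\|u\|_{Y^2(I)}
+\|F(Pu)-F(u)\|_{L^2_{t,x}}\|F(u)\|_{L^2_{t,x}} .
\]
As $\lambda\to\infty$, the first term tends to zero by \eqref{eq:nl2} and
the second by \eqref{eq:lq}. Thus $E(u(t))=E(u_0)$.

Finally, $\|u\|_{L^{\alpha+2}}\ls\|u\|_{H^2}$. The conservation laws and
continuity in time therefore keep $\|u(t)\|_{H^2}$ small if it is small
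initially. In the defocusing case they bound $\|u(t)\|_{H^2}$ for all
data. Repeating the local construction, in the second and third case
above respectively, gives the global statements.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{sect:str}
\noindent
Fix $\eta\in C_0^\infty(-2,2)$ with $0\leq\eta\leq1$ and $\eta=1$ on
$[-1,1]$. We will use three known results.

\smallskip
(A) If $p>4$ and $J$ is any interval of length $X\geq1$, then
\[
\Big\|\sum_{n\in J\cap\Z}c_ne^{-itn^2}\Big\|_{L^p(0,2\pi)}\ls
X^{\frac12-\frac2p}\|c\|_{\ell^2}.
\]
This is due to Bourgain \cite{B89}. For the uniformity in the position of
$J$ see \cite[Lemma 3.1]{H13} or \cite{Z25}.

(B) If $(a,q)=1$, $1\leq q\leq\lambda$ and
$|\theta-a/q|\leq1/(q\lambda)$, then
\[
\sup_{y\in\R}\Big|\sum_{n\in\Z}\eta(n/\lambda)e(\theta n^2+yn)\Big|\ls
\lambda\big(q+q\lambda^2|\theta-a/q|\big)^{-\frac12},
\]
see \cite[Lemma 3.18]{B93a}.

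(C) If $\hat\phi$ is supported in $\xi_0+[-\lambda,\lambda]^d$ and
$\varepsilon>0$, then
\[
\|e^{it\Delta}\phi\|_{L^{2(d+2)/d}([0,2\pi]\times\T^d)}\ls
\lambda^\varepsilon\|\phi\|_{L^2}.
\]
This is the Strichartz estimate of Bourgain and Demeter \cite{BD15},
combined with the Galilean invariance of the second order equation.

\smallskip
We begin with a bound for the spectral projector onto a cap. Given
$\xi_0\in\Z^d$ and $\lambda$, let
$\eta_\lambda(\xi)=\prod_j\eta((\xi_j-\xi_{0,j})/\lambda)$. All constants
below are independent of $\xi_0$, $\lambda$ and $n$.

\begin{lemma}\label{lem:proj}
Let $d\geq5$, $n\in\Z$ and $\varepsilon>0$. Then
\begin{equation}\label{eq:count}
\sum_{|\xi|^2=n}\eta_\lambda(\xi)\ls\lambda^{d-2},
\end{equation}
and for $1\leq\mu\leq\lambda/4$ and $f\in L^2(\T^d)$,
\begin{equation}\label{eq:proj}
\sum_{|\xi|^2=n}\eta_\lambda(\xi)|\hat f(\xi)|^2\ls
\lambda^{-2}\mu^{1+\varepsilon}\|f\|_{L^2}^2+
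\lambda^{d-2}\mu^{2-\frac d2}\|f\|_{L^1}^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let
\[
G(\theta,x)=\sum_{\xi\in\Z^d}\eta_\lambda(\xi)e(\theta|\xi|^2)e^{ix\cdot\xi}.
\]
Denote by $\M_\mu$ the union of the arcs
$|\theta-a/q|\leq\mu/(q\lambda^2)$ with $(a,q)=1$ and $q\leq\mu$. These
sets increase with $\mu$, and $|\M_\mu\cap[0,1]|\leq2\mu^2/\lambda^2$. By
Dirichlet's theorem $\M_\lambda=\R$. If $\theta\notin\M_\mu$, then its
Dirichlet approximation satisfies $q+q\lambda^2|\theta-a/q|>\mu$. The sum
$G$ factors into $d$ one dimensional sums, and translating $\xi$ by
$\xi_0$ affects only their linear terms and a unimodular factor. Hence
(B) gives $|G(\theta,x)|\ls\lambda^d\mu^{-d/2}$ outside $\M_\mu$.
Summing over the sets $\M_{2\mu'}\setminus\M_{\mu'}$ with $\mu'\geq\mu$,
and using $d\geq5$, we get
\begin{equation}\label{eq:minor}
\int_{[0,1]\setminus\M_\mu}\sup_x|G(\theta,x)|\,d\theta\ls
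\lambda^{d-2}\mu^{2-\frac d2}.
\end{equation}
On $\M_1$ we use the trivial bound $|G|\ls\lambda^d$. It follows that
$\int_0^1|G(\theta,0)|\,d\theta\ls\lambda^{d-2}$, which implies
\eqref{eq:count}.

To prove \eqref{eq:proj} we introduce the $1$-periodic function
\[
\zeta(\theta)=\sum_{q\leq\mu}\ \sum_{a\in\Z,\,(a,q)=1}
\eta\Big(\frac{q\lambda^2}\mu\Big(\theta-\frac aq\Big)\Big),\qquad
z(m)=\int_0^1\zeta(\theta)e(\theta m)\,d\theta .
\]
Since $\mu\leq\lambda/4$, the summands have disjoint supports. Thus
$0\leq\zeta\leq1$, $\zeta=1$ on $\M_\mu$, and
$z(0)\leq4\mu^2/\lambda^2\leq1/4$. For $m\in\Z$ we have the identity
\[
(1-z(0))\chi_{\{m=0\}}=z(m)\chi_{\{m\neq0\}}+
\int_0^1(1-\zeta(\theta))e(\theta m)\,d\theta .
\]
We take $m=|\xi|^2-n$, multiply by $\eta_\lambda(\xi)|\hat f(\xi)|^2$ and
sum in $\xi$. The last term gives the quadratic form of a convolution
operator whose kernel is bounded by \eqref{eq:minor}. It is therefore
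controlled by the second term on the right of \eqref{eq:proj}. It remains
to estimate
\begin{equation}\label{eq:major}
\sum_{m\neq0}|z(m)|\sum_{|\xi|^2=n+m}\eta_\lambda(\xi)|\hat f(\xi)|^2 .
\end{equation}

In terms of the Ramanujan sums $c_q(m)$,
\[
z(m)=\sum_{q\leq\mu}c_q(m)\frac{\mu}{q\lambda^2}
\int_\R\eta(y)e\Big(\frac{\mu my}{q\lambda^2}\Big)\,dy .
\]
Recall that $|c_q(m)|\leq\sum_{\delta\mid(q,m)}\delta$. Let $D(m)$ be the
number of positive divisors $\delta\leq\mu$ of $m$. Since $\mu/q\geq1$,
we obtain
\begin{equation}\label{eq:z}
|z(m)|\ls\frac\mu{\lambda^2}\Big\langle\frac m{\lambda^2}\Big\rangle^{-2}
\sum_{\delta\mid m}\ \sum_{q\leq\mu,\ \delta\mid q}\frac\delta q
\ls\frac{\mu^{1+\varepsilon}}{\lambda^2}
\Big\langle\frac m{\lambda^2}\Big\rangle^{-2}D(m).
\end{equation}
The sum of $\langle m/\lambda^2\rangle^{-2}$ over the nonzero multiples
$m$ of an integer $\ell\geq1$ is at most $\pi\lambda^2/\ell$. Denoting by
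$\tau$ the divisor function, we deduce for each fixed $k\geq1$ that
\begin{equation}\label{eq:moment}
\begin{split}
\sum_{m\neq0}\Big\langle\frac m{\lambda^2}\Big\rangle^{-2}D(m)^k
&\ls\sum_{\delta_1,\dots,\delta_k\leq\mu}
\frac{\lambda^2}{\lcm(\delta_1,\dots,\delta_k)}\\
&\leq\lambda^2\sum_{\ell\leq\mu^k}\frac{\tau(\ell)^k}\ell
\ls\lambda^2\mu^\varepsilon .
\end{split}
\end{equation}

By \eqref{eq:z} and Plancherel's theorem, the terms in \eqref{eq:major}
with $D(m)\leq\mu^\varepsilon$ contribute
$O(\lambda^{-2}\mu^{1+2\varepsilon}\|f\|_{L^2}^2)$. For the other terms
we use $|\hat f(\xi)|\leq\|f\|_{L^1}$ together with \eqref{eq:count},
\eqref{eq:z} and \eqref{eq:moment}. They contribute at most a constant
times
\[
\lambda^{d-2}\mu^{1+2\varepsilon-(k-1)\varepsilon}\|f\|_{L^1}^2 .
\]
Choosing $k$ large and renaming $\varepsilon$ proves \eqref{eq:proj}.
\end{proof}

\begin{prop}\label{prop:cap}
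Let $d\geq5$ and $\frac{2(d-2)}{d-4}<p<\infty$. If $\hat\phi$ is
supported in $\{|\xi|^2=n\}\cap(\xi_0+[-\lambda,\lambda]^d)$, then
\[
\|\phi\|_{L^p(\T^d)}\ls\lambda^{\frac{d-2}2-\frac dp}\|\phi\|_{L^2(\T^d)}.
\]
\end{prop}
\begin{proof}
Let $\|\phi\|_{L^2}=1$. For $A>0$ put
\[
h=\lambda^{\frac{d-2}2}A^{-1},\qquad E_A=\{x\in\T^d:|\phi(x)|>h\}.
\]
By \eqref{eq:count} the set $E_A$ is empty unless $A\gtrsim1$, which we
assume from now on. Let $C$ be the implicit constant in \eqref{eq:proj},
and let $\mu$ be the smallest dyadic number with
$C\mu^{2-d/2}\leq A^{-2}/2$. Then $\mu\approx A^{4/(d-4)}$. We claim that
\begin{equation}\label{eq:level}
|E_A|\ls\lambda^{-d}A^2\mu^{1+\varepsilon}.
\end{equation}

{\it Case i)} $\mu\leq\lambda/4$. Let $f=\chi_{E_A}\phi/|\phi|$. Since
$\eta_\lambda=1$ on the support of $\hat\phi$, the Cauchy--Schwarz
inequality and \eqref{eq:proj} give
\[
h^2|E_A|^2\leq|\langle f,\phi\rangle|^2\leq
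C\lambda^{-2}\mu^{1+\varepsilon}|E_A|+\tfrac12h^2|E_A|^2 .
\]
This implies \eqref{eq:level}.

{\it Case ii)} $\mu>\lambda/4$. As $\phi$ is an eigenfunction,
$|e^{it\Delta}\phi|=|\phi|$. Hence (C) and Chebyshev's inequality give
\[
|E_A|\ls\lambda^\varepsilon h^{-2-\frac4d}
=\lambda^{-d}A^2\,\lambda^{\frac4d+\varepsilon}A^{\frac4d}.
\]
Now $\lambda\ls\mu$ and $A^{4/d}\approx\mu^{1-4/d}$, so \eqref{eq:level}
follows again.

Summing over $A\gtrsim1$ in $2^{\Z}$, we arrive at
\[
\|\phi\|_{L^p}^p\ls\sum_Ah^p|E_A|\ls\lambda^{\frac{p(d-2)}2-d}
\sum_AA^{2+\frac{4(1+\varepsilon)}{d-4}-p}.
\]
The last series converges if $\varepsilon$ is small.
\end{proof}

Theorem~\ref{thm2} now follows quickly. It suffices to consider dyadic
$\lambda$. For $S$ as in \eqref{eq:S} we write
\[
P_Se^{-it\Delta^2}\phi(x)=\sum_{b\leq n\leq b+\lambda^2}e^{-itn^2}\phi_n(x),
\qquad\phi_n=P_{S\cap\{|\xi|^2=n\}}\phi .
\]
Since $p>p_d$, we may use (A) with $X=\lambda^2$ for each fixed $x$, and
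then Minkowski's inequality and Proposition~\ref{prop:cap}. This gives
\begin{align*}
\|P_Se^{-it\Delta^2}\phi\|_{L^p([0,2\pi]\times\T^d)}
&\ls\lambda^{1-\frac4p}\Big\|\Big(\sum_n|\phi_n|^2\Big)^{\frac12}\Big\|_{L^p(\T^d)}\\
&\ls\lambda^{1-\frac4p}\lambda^{\frac{d-2}2-\frac dp}
\Big(\sum_n\|\phi_n\|_{L^2}^2\Big)^{\frac12},
\end{align*}
which is \eqref{strichartz}. \qed

\section{Proof of Theorem~\ref{thm3}}\label{sect:sharp}
\noindent
Let $\lambda$ be large and $X=\lambda^2$. For $X/16\leq n\leq X$ set
\[
\Phi_n(x)=\sum_{|\xi|^2=n}e^{ix\cdot\xi}=\sum_{|\xi|^2=n}\cos(x\cdot\xi).
\]
For $d\geq5$ the number of representations of $n$ as a sum of $d$ squares
is comparable to $n^{d/2-1}$, see \cite{G85}. Consequently
\begin{equation}\label{eq:Phi}
\|\Phi_n\|_{L^2}^2\approx\lambda^{d-2},\qquad
\Phi_n(x)\gtrsim\lambda^{d-2}\quad\text{for }|x|\leq\lambda^{-1}.
\end{equation}
We prove part (1) with data whose frequencies satisfy
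$\lambda/4\leq|\xi|\leq\lambda$. Throughout, $v=e^{-it\Delta^2}\phi$, and
the constants may depend on $T$.

{\it Case i)} $p<4$. Take $\phi=\Phi_X$. Then $|v|=|\phi|$, and
\eqref{eq:Phi} gives
\[
\|v\|_{L^p([0,T]\times\T^d)}\gtrsim
\lambda^{\frac4p-1}\lambda^{\frac d2-\frac{d+4}p}\|\phi\|_{L^2}.
\]

{\it Case ii)} $p=4$. Take $\phi=\sum_{X/16\leq n\leq X}\Phi_n$, so that
$\|\phi\|_{L^2}^2\approx\lambda^d$. Let $\mathcal Q$ be the set of integer
quadruples in $[X/16,X]$ with $n_1^2+n_2^2=n_3^2+n_4^2$. We recall the
proof of the classical bound
\begin{equation}\label{eq:energy}
\#\mathcal Q\gtrsim X^2\log X .
\end{equation}
For dyadic $\mu\leq X/128$ choose coprime integers $a\in[8\mu,16\mu)$,
$b\in[\mu,2\mu)$, and integers $k,l\in[X/(64\mu),X/(32\mu)]$. Then
\[
(ak+bl,\ al-bk,\ ak-bl,\ al+bk)\in\mathcal Q .
\]
This quadruple determines $ak$, $bk$ and $al$, hence the reduced fraction
$a/b$, and then $k$ and $l$. Every sufficiently large $\mu\leq X/128$
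thus contributes $\gtrsim X^2$ distinct elements, which proves
\eqref{eq:energy}.

The $\Phi_n$ are real, so $|v|$ is even in $t$. The function
$(1-|t|/T)_+$ has a nonnegative Fourier transform. For
$|x|\leq\lambda^{-1}$ all $\Phi_n(x)$ are positive, and expanding the
fourth power gives
\[
2\int_0^T|v(t,x)|^4\,dt\geq\int_\R\Big(1-\frac{|t|}T\Big)_+|v(t,x)|^4\,dt
\geq T\sum_{\mathcal Q}\prod_{j=1}^4\Phi_{n_j}(x).
\]
We integrate over $|x|\leq\lambda^{-1}$ and use \eqref{eq:Phi} and
\eqref{eq:energy} to obtain
\[
\|v\|_{L^4([0,T]\times\T^d)}^4\gtrsim\lambda^{3d-4}\log\lambda
\approx\lambda^{d-4}\log\lambda\,\|\phi\|_{L^2}^4 .
\]
This exceeds the bound in \eqref{st} by the factor $\log\lambda$, and
part (1) is proved.

For part (2) let $d\geq8$, $\alpha=\alpha_*$ and
$p=\alpha+2=\frac{2d}{d-4}\leq4$. Suppose that \eqref{eq:picard} holds.
We pair the integral in \eqref{eq:picard} with $v(T)$. For data with
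frequencies in $\lambda/4\leq|\xi|\leq\lambda$ this yields
\[
\|v\|_{L^p([0,T]\times\T^d)}^p\leq
C\|\phi\|_{H^2}^{\alpha+1}\|\phi\|_{H^{-2}}\ls
\lambda^{2\alpha}\|\phi\|_{L^2}^p .
\]
Since $2\alpha=p\big(\frac d2-\frac{d+4}p\big)$, this is \eqref{st} for
such data, which we have just disproved. \qed

\begin{thebibliography}{99}

\bibitem{BKS00} M.~Ben-Artzi, H.~Koch, and J.-C.~Saut, \emph{Dispersion
estimates for fourth order Schr\"odinger equations}, C. R. Acad. Sci.
Paris S\'er. I Math. \textbf{330} (2000), 87--92.

\bibitem{B89} J.~Bourgain, \emph{On $\Lambda(p)$-subsets of squares},
Israel J. Math. \textbf{67} (1989), 291--311.

\bibitem{B93a} J.~Bourgain, \emph{Fourier transform restriction phenomena
for certain lattice subsets and applications to nonlinear evolution
equations. I. Schr\"odinger equations}, Geom. Funct. Anal. \textbf{3}
(1993), 107--156.

\bibitem{B93b} J.~Bourgain, \emph{Eigenfunction bounds for the Laplacian
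on the $n$-torus}, Internat. Math. Res. Notices (1993), no.~3, 61--66.

\bibitem{BD13} J.~Bourgain and C.~Demeter, \emph{Improved estimates for
the discrete Fourier restriction to the higher dimensional sphere},
Illinois J. Math. \textbf{57} (2013), 213--227.

\bibitem{BD15} J.~Bourgain and C.~Demeter, \emph{The proof of the $l^2$
decoupling conjecture}, Ann. of Math. (2) \textbf{182} (2015), 351--389.

\bibitem{BGT04} N.~Burq, P.~G\'erard, and N.~Tzvetkov, \emph{Strichartz
inequalities and the nonlinear Schr\"odinger equation on compact
manifolds}, Amer. J. Math. \textbf{126} (2004), 569--605.

\bibitem{BGT05} N.~Burq, P.~G\'erard, and N.~Tzvetkov, \emph{Multilinear
eigenfunction estimates and global existence for the three dimensional
nonlinear Schr\"odinger equations}, Ann. Sci. \'Ecole Norm. Sup. (4)
\textbf{38} (2005), 255--301.

\bibitem{D17} V.~D.~Dinh, \emph{Strichartz estimates for the fractional
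Schr\"odinger and wave equations on compact manifolds without boundary},
J. Differential Equations \textbf{263} (2017), 8804--8837.

\bibitem{G85} E.~Grosswald, \emph{Representations of integers as sums of
squares}, Springer, New York, 1985.

\bibitem{HHK09} M.~Hadac, S.~Herr, and H.~Koch, \emph{Well-posedness and
scattering for the KP-II equation in a critical space}, Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 917--941.

\bibitem{H13} S.~Herr, \emph{The quintic nonlinear Schr\"odinger equation
on three-dimensional Zoll manifolds}, Amer. J. Math. \textbf{135} (2013),
1271--1290.

\bibitem{HTT11} S.~Herr, D.~Tataru, and N.~Tzvetkov, \emph{Global
well-posedness of the energy-critical nonlinear Schr\"odinger equation
with small initial data in $H^1(\T^3)$}, Duke Math. J. \textbf{159}
(2011), 329--349.

\bibitem{HTT14} S.~Herr, D.~Tataru, and N.~Tzvetkov, \emph{Strichartz
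estimates for partially periodic solutions to Schr\"odinger equations in
$4d$ and applications}, J. Reine Angew. Math. \textbf{690} (2014),
65--78.

\bibitem{KP12} A.~Ka{\l}amajska and J.~Peszek, \emph{On some nonlinear
extensions of the Gagliardo--Nirenberg inequality with applications to
nonlinear eigenvalue problems}, Asymptot. Anal. \textbf{77} (2012),
169--196.

\bibitem{KS00} V.~I.~Karpman and A.~G.~Shagalov, \emph{Stability of
solitons described by nonlinear Schr\"odinger-type equations with
higher-order dispersion}, Phys. D \textbf{144} (2000), 194--210.

\bibitem{KV16} R.~Killip and M.~Vi\c{s}an, \emph{Scale invariant
Strichartz estimates on tori and applications}, Math. Res. Lett.
\textbf{23} (2016), 445--472.

\bibitem{KK24} B.~Kwak and S.~Kwon, \emph{Critical local well-posedness
of the nonlinear Schr\"odinger equation on the torus}, arXiv:2411.17147.

\bibitem{L19} G.~E.~Lee, \emph{Local wellposedness for the critical
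nonlinear Schr\"odinger equation on $\T^3$}, Discrete Contin. Dyn. Syst.
\textbf{39} (2019), 2763--2783.

\bibitem{MXZ11} C.~Miao, G.~Xu, and L.~Zhao, \emph{Global well-posedness
and scattering for the defocusing energy-critical nonlinear Schr\"odinger
equations of fourth order in dimensions $d\geq9$}, J. Differential
Equations \textbf{251} (2011), 3381--3402.

\bibitem{P07} B.~Pausader, \emph{Global well-posedness for energy
critical fourth-order Schr\"odinger equations in the radial case}, Dyn.
Partial Differ. Equ. \textbf{4} (2007), 197--225.

\bibitem{P09} B.~Pausader, \emph{The cubic fourth-order Schr\"odinger
equation}, J. Funct. Anal. \textbf{256} (2009), 2473--2517.

\bibitem{S20} R.~Schippa, \emph{On Strichartz estimates from
$\ell^2$-decoupling and applications}, Mathematics of Wave Phenomena,
Trends Math., Birkh\"auser, Cham, 2020.

\bibitem{YYZ24} X.~Yu, H.~Yue, and Z.~Zhao, \emph{Global well-posedness
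and scattering for fourth-order Schr\"odinger equations on waveguide
manifolds}, SIAM J. Math. Anal. \textbf{56} (2024).

\bibitem{Z25} Y.~Zhang, \emph{Local well-posedness for nonlinear
Schr\"odinger equations on compact product manifolds}, arXiv:2503.09442.

\end{thebibliography}

\end{document}
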